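\documentclass[oneside,a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\Gamma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Ergodicity of expansive actions of nilpotent groups]
{A short proof of ergodicity for expansive algebraic actions of
nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Bhattacharya proved that when a finitely generated nilpotent group acts
expansively by automorphisms on a compact abelian group $X$, there are
only finitely many invariant sets modulo null sets, and the action is
ergodic if $X$ is connected. We give a short proof of this theorem. It
uses neither cohomology nor induction on the acting group.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a compact metrizable abelian group. A homomorphism $\alpha$
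from a countable group $\g$ to the group of continuous automorphisms of
$X$ is called an {\it algebraic $\g$-action}. The character group
$\widehat{X}$, written additively, is then a left module over the group
ring $\Z[\g]$, with $\gamma\chi = \chi\circ\alpha(\gamma^{-1})$. Under
Pontryagin duality the quotients of this module correspond to the
closed invariant subgroups of $X$. The action is {\it expansive\/} if
$0$ has an open neighborhood $U$ with
\begin{equation}\label{exp}
\bigcap_{\gamma\in\g}\alpha(\gamma)(U) = \{0\}.
\end{equation}

Ergodicity always refers to the Haar measure of $X$, and measurable
sets are identified when they differ by a null set. The ergodicity of
algebraic $\Z^d$-actions was studied by Kitchens and Schmidt \cite{KS}.
For non-abelian groups, Hayes \cite{H} and Li, Peterson and Schmidt
\cite{LPS} treated the actions dual to the modules $\Z[\g]/\Z[\g]f$,
and \cite[Section 3]{LS} surveys the case of the discrete Heisenberg
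group. For expansive actions Bhattacharya obtained the following result
\cite[Theorem 1.1]{B}.

\begin{theorem}\label{main}
Suppose that $\g$ is a finitely generated nilpotent group and that
$(X,\alpha)$ is an expansive algebraic $\g$-action. Then the
$\alpha$-invariant sets form a finite $\sigma$-algebra. When $X$ is
connected, $\alpha$ is ergodic.
\end{theorem}

The proof in \cite{B} shows, by induction along a central series, that
a certain first cohomology group is finite. That result is then applied
to a finite-index subgroup of $\g$ acting on the maximal ergodic
subgroup of $X$. One could instead deduce the theorem from the
Artin--Rees property of the augmentation ideal of a finitely generated
nilpotent group (see \cite{BD} for this property), but that would move
the difficulty into the cited result.

Here we give a direct proof, which dispenses with all of these steps.
Its core is the one-paragraph proof of Theorem \ref{quot}. Beyond
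duality and elementary group theory, the only result we quote is Hall's
version of the Hilbert basis theorem, which is also used in \cite{B}.
Hall's theorem is valid for all polycyclic groups, whereas Theorem
\ref{main} is not. In Section 3 we locate the step that fails for them.

\section{Finite orbits and Expansiveness}

We will pass to a quotient of $\widehat{X}$ that is as small as
possible subject to having infinitely many elements with finite orbit,
and show that $\g$ acts on it through a finite group. Choosing a
minimal object and applying $z-I$ to it, with $z$ central, is an idea
taken from the proof of \cite[Theorem 2.3]{B}. Closely related
algebraic results are the vanishing theorems of Dwyer \cite{D} and
Robinson \cite{R1} for the homology of nilpotent groups. Our
simplification comes from applying the idea to finite orbits rather
than to cocycles, and from choosing $z$ afterwards, in the group of
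automorphisms induced on the minimal object.

For a $\Z[\g]$-module $M$ we write $P(M)$ for the submodule of elements
whose $\g$-orbit is finite.

\begin{lemma}\label{ext}
If $L\subset M$ is a submodule such that $P(L)$ and $P(M/L)$ are
finite, then $P(M)$ is finite.
\end{lemma}
{\it Proof.} The quotient map restricts to a homomorphism
$P(M)\rightarrow P(M/L)$ with kernel $P(L)$. $\Box$

\medskip
Nilpotence enters through the next lemma. It is a textbook fact
\cite[5.2.22]{R2}, and we include a proof for completeness.

\begin{lemma}\label{center}
An infinite finitely generated nilpotent group $G$ has a central
element of infinite order.
\end{lemma}
{\it Proof.} Let $H$ be the last infinite term of the lower central
series, so that $F=[G,H]$ is finite. The abelian group $H/F$ is
infinite and finitely generated, so some $h\in H$ has infinite order.
Conjugation by $h$ permutes the $|F|$ elements of each coset $gF$,
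$g\in G$. Hence $h^{|F|!}$ is central. $\Box$

\begin{theorem}\label{quot}
Let $M$ be a Noetherian $\Z[\g]$-module, where $\g$ is finitely
generated and nilpotent. If $P(M)$ is infinite, then $M$ has an
infinite quotient on which $\g$ acts through a finite group.
\end{theorem}
{\it Proof.} Choose a submodule $L$ that is maximal among those for
which $P(M/L)$ is infinite, and put $N=M/L$. Then $P(N)$ is infinite,
while $P(N/N')$ is finite for every non-zero submodule $N'\subset N$.
Suppose that the image $G$ of $\g$ in ${\rm Aut}(N)$ is infinite. By
Lemma \ref{center} it has a central element $z$ of infinite order. Pick
a non-zero $\chi\in P(N)$ and $n\ge 1$ with $z^n\chi=\chi$. Since $z$
is central,
$$ T=z^n-I $$
is a module endomorphism of $N$. Its image is non-zero because
$z^n\ne I$, and its kernel is non-zero because $T\chi=0$. Therefore
both $P(N/T(N))$ and $P(T(N))\cong P(N/{\rm Ker}(T))$ are finite. By
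Lemma \ref{ext} so is $P(N)$, a contradiction. Thus $G$ is finite, and
$N$ is the required quotient. $\Box$

\medskip
The passage back to dynamics is standard (compare \cite[Chapter I]{S}).
It uses Hall's theorem: {\it if $\g$ is polycyclic, and in particular
if $\g$ is finitely generated and nilpotent, then the ring $\Z[\g]$ is
left Noetherian\/} (\cite{Ha}, \cite[Theorem 10.2.7]{P}).

\medskip
{\it Proof of Theorem \ref{main}.} Let $U$ be as in \eqref{exp}. As
characters separate points and $X\setminus U$ is compact, there are
finitely many characters whose common kernel lies in $U$. The
annihilator of the submodule they generate is an invariant subgroup
contained in $U$, so it is trivial. Hence these characters generate the
module $\widehat{X}$, which is therefore Noetherian by Hall's theorem.

Suppose that $P(\widehat{X})$ is infinite. By Theorem \ref{quot} and
duality, $X$ has an infinite closed invariant subgroup $K$ on which
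$\g$ acts through a finite group. Then
$\{0\}=\bigcap_{\gamma}\alpha(\gamma)(U\cap K)$ is an intersection of
finitely many open subsets of $K$. This makes the infinite compact
group $K$ discrete, which is impossible. So $P(\widehat{X})$ is finite.

The Fourier coefficients of an invariant function in $L^2(X)$ are
square summable and constant along $\g$-orbits, so they vanish outside
$P(\widehat{X})$. The invariant functions thus form a
finite-dimensional space, and the $\sigma$-algebra of invariant sets is
finite. If $X$ is connected then $\widehat{X}$ is torsion-free, and its
finite subgroup $P(\widehat{X})$ is trivial. In that case every
invariant function is constant, i.e., $\alpha$ is ergodic. $\Box$

\section{Examples}
The two examples below show where the hypotheses on $\g$ are needed.
They play no part in the proof.

\medskip
{\it Example 1.} This example is from \cite[Section 3]{B}. Let
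$A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let
$\g\cong\Z^2\rtimes_A\Z$ be the polycyclic group of all automorphisms
of $X=\T^2\times\T$ of the form
$$ (u,t)\mapsto (A^nu+tb,\,t),\qquad n\in\Z,\ b\in\Z^2 .$$
It is shown there that this action is expansive. The coordinate $t$ is
invariant, so the action is not ergodic. Every ingredient of our proof
applies to polycyclic groups except Lemma \ref{center}, and indeed $\g$
has trivial center. For if the element with parameters $(n,b)$ is
central, then $A^n=I$ and $Ab=b$, which forces $n=0$ and $b=0$.

\medskip
{\it Example 2.} Let $\g$ be a countably infinite vector space over
$\F_2$. Let $X\subset\F_2^{\g}$ be the closed subgroup of affine
functions $x(\gamma)=a+\xi(\gamma)$, where $a\in\F_2$ and
$\xi\in{\rm Hom}(\g,\F_2)$. The shift action on $X$ is expansive, as
one sees by taking $U=\{x : x(0)=0\}$. The map $x\mapsto\xi$ is a
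shift-invariant continuous homomorphism onto the infinite compact group
${\rm Hom}(\g,\F_2)$, so the invariant $\sigma$-algebra is infinite.
Hence the first assertion of Theorem \ref{main} requires finite
generation even when $\g$ is abelian. Here $\widehat{X}$ is a cyclic
module that is not Noetherian.

\end{document}
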